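\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Problem}{Problem}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Quasi-Commuting Families of Generalized Quantum Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Scott [18] determined when two minors of a quantum matrix quasi-commute. We solve the same problem for the generalized quantum minors of an arbitrary simple group $G$, and compute the exponent of $q$. We then decide for which $G$ the purity conjectures of Leclerc--Zelevinsky and Scott remain true: all maximal (by inclusion) quasi-commuting families of fundamental minors have the same size if and only if the Dynkin diagram of $G$ has no branch node.

\section{Introduction}

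\noindent
Let $G$ be a simply connected simple complex group of rank $r$, with root system $\Phi$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group $W$. The invariant form is scaled so that short roots have $(\alpha,\alpha)=2$. The quantized coordinate ring $\Oq(G)$ is the $\mathbb{Q}(q)$-algebra spanned by the matrix coefficients of the simple $U_q(\mathfrak g)$-modules $V(\lambda)$. The letters $\lambda,\mu$ always denote dominant weights.

For $\gamma,\delta\in W\lambda$, the {\it generalized quantum minor} $\Delta_{\gamma,\delta}$ of [1] is the matrix coefficient between the extremal vectors of weights $\gamma$ and $\delta$. We call $\gamma$ its row and $\delta$ its column. It is a {\it flag minor} if $\gamma=\lambda$, and it is {\it fundamental} if $\lambda$ is some $\omega_i$. The fundamental minors of $SL_n$ are the ordinary quantum minors of size less than $n$. For $\lambda=\sum\lambda_i\omega_i$, the minor $\Delta_{u\lambda,w\lambda}$ is the product of the commuting elements $\Delta_{u\omega_i,w\omega_i}^{\lambda_i}$. The $\Delta_{u\omega_i,w\omega_i}$ with $\lambda_i>0$ are its {\it fundamental factors}.

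\begin{Def}
Two minors $X$ and $Y$ quasi-commute if $XY=q^cYX$ for an integer $c=c(X\,|\,Y)$. A family is a set of pairwise quasi-commuting fundamental minors. A flag family is a family consisting of flag minors.
\end{Def}

\begin{Problem}
Decide from their rows and columns whether two minors in $\Oq(G)$ quasi-commute, and if so compute $c$.
\end{Problem}

\begin{Problem}
Determine the groups $G$ for which all maximal families, or all maximal flag families, have the same size.
\end{Problem}

\noindent
In type $A$, Problem 1 was solved by Leclerc and Zelevinsky [14] for flag minors and by Scott [18] for all minors. The purity conjectures made in those papers were proved by Danilov, Karzanov and Koshevoy [4] and by Oh, Postnikov and Speyer [16].

For general $G$, Berenstein and Zelevinsky [1, Theorem 10.2] gave a sufficient condition for quasi-commutation. It is not necessary, even for $SL_4$. There are also tests in terms of $R$-matrices of quiver Hecke algebras [8] and of $F$-polynomials [3]. In simply laced types, [2] gives a condition on pairs of unipotent quantum minors in terms of quiver representations. On the side of Problem 2, purity is known for symmetric weakly separated collections of sets [9], [5]. These collections may contain sets that do not index generalized minors of $Sp_{2n}$, so they do not by themselves settle type $C$.

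Our criterion involves only the Weyl group. Give each orbit $W\lambda$ the Bruhat order, directed so that $\lambda$ is the {\it largest} element.

\begin{Def}
For $\gamma\in W\lambda$ and $\gamma'\in W\mu$ put
\[ h(\gamma,\gamma')=(\lambda,\mu)-(\gamma,\gamma'),\qquad
d(\gamma,\gamma')=\min\bigl\{\,h(\theta,\theta')\ \big|\ \theta\geq\gamma,\ \theta'\leq\gamma'\,\bigr\}. \]
These are nonnegative integers. We say that $\gamma$ and $\gamma'$ are weakly separated if
\[ d(\gamma,\gamma')+d(\gamma',\gamma)=h(\gamma,\gamma'). \]
\end{Def}

\noindent
Lemma 1 below computes $d$ in at most $\ell(w_0)$ steps. The next two theorems answer Problem 1.

\begin{Thm}
Two fundamental minors $\Delta_{\gamma,\delta}$ and $\Delta_{\gamma',\delta'}$ in $\Oq(G)$ quasi-commute if and only if
\begin{enumerate}
\item[(i)] $\gamma,\gamma'$ are weakly separated and $\delta,\delta'$ are weakly separated, and
\item[(ii)] $d(\gamma,\gamma')\,d(\delta,\delta')=0$ and $d(\gamma',\gamma)\,d(\delta',\delta)=0$.
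\end{enumerate}
Two arbitrary minors quasi-commute if and only if each fundamental factor of one quasi-commutes with each fundamental factor of the other.
\end{Thm}

\begin{Thm}
For any two quasi-commuting minors,
\[ c\bigl(\Delta_{\gamma,\delta}\,|\,\Delta_{\gamma',\delta'}\bigr)
=d(\gamma,\gamma')-d(\gamma',\gamma)+d(\delta,\delta')-d(\delta',\delta). \]
\end{Thm}

\noindent
For fundamental minors of $SL_n$ these are Theorems 1 and 2 of [18] in another form; the parameter $q$ there is our $q^{-1}$. Problem 2 has the following answer.

\begin{Thm}[Purity]
If $G$ is of type $A_n$, $B_n$, $C_n$, $F_4$ or $G_2$, then every maximal family has size $\dim G$ and every maximal flag family has size $\ell(w_0)+r$. If $G$ is of type $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$, then there are maximal families of different sizes and maximal flag families of different sizes.
\end{Thm}

\noindent
The type $A$ case of Theorem 3 is the known one. We do not study the analogue of the transitivity conjecture of [18].

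Section 2 develops the combinatorics of $d$, and Section 3 proves Theorems 1 and 2. Section 4 makes some reductions for Theorem 3, which is proved in Sections 5, 6 and 7.

\section{Weakly Separated Weights}

\noindent
Fix a node $i$. For a weight $\gamma$, let $\gamma^+=s_i\gamma$ if $(\gamma,\alpha_i)\leq0$ and $\gamma^+=\gamma$ otherwise. To {\it raise} a pair $(\gamma,\gamma')$ at $i$ is to replace it by $(\gamma^+,\gamma'^+)$. The raising is {\it rigid} if both $(\gamma,\alpha_i)\leq 0$ and $(\gamma',\alpha_i)\leq0$.

\begin{lemma}
Let $\gamma\in W\lambda$ and $\gamma'\in W\mu$.
\begin{enumerate}
\item[(a)] $d(\lambda,\gamma')=h(\lambda,\gamma')$ and $d(\gamma',\lambda)=0$. If $(\gamma,\alpha_i)\leq0$ then $d(\gamma,\gamma')=d(\gamma^+,\gamma'^+)$.
\item[(b)] The minimum defining $d(\gamma,\gamma')$ is attained at a pair with $\theta=\gamma$, and also at a pair with $\theta'=\gamma'$.
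\item[(c)] Given $u,u'\in W$ there is $z=z(u,u')\in W$ such that, for all $\lambda$ and $\mu$, raising at the successive letters of a fixed reduced word for $u$ takes $(u\lambda,u'\mu)$ to $(\lambda,z\mu)$. Moreover $d(u\lambda,u'\mu)=(\lambda,\mu-z\mu)$, which is bilinear in $\lambda$ and $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two equalities are clear. Write $U(\gamma)=\{\theta\geq\gamma\}$ and $D(\gamma')=\{\theta'\leq\gamma'\}$, and let $(\gamma,\alpha_i)\leq0$. The lifting property of the Bruhat order gives
\[ U(\gamma)=U(\gamma^+)\cup s_iU(\gamma^+),\qquad D(\gamma'^+)=D(\gamma')\cup s_iD(\gamma'). \]
Both sets are $s_i$-stable and $h$ is $W$-invariant. Hence $d(\gamma,\gamma')$ and $d(\gamma^+,\gamma'^+)$ both equal the minimum of $h$ on $U(\gamma)\times D(\gamma'^+)$. This proves (a).

The functions $h(\gamma^+,\cdot)$ and $h(\gamma,\cdot)$ have the same minimum on $D(\gamma'^+)$. The second attains it at the lower element of some pair $\{\theta',s_i\theta'\}$, and that element lies in $D(\gamma')$. So $\min_{\theta'\leq\gamma'}h(\gamma,\theta')$ obeys the same recursion as $d$, with the same value at $\gamma=\lambda$, and therefore equals $d$. The other half of (b) follows from $d(\gamma,\gamma')=d(w_0\gamma',w_0\gamma)$.

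For (c), at each letter $i$ replace $u$ by $s_iu$, and $u'$ by the shorter of $u'$ and $s_iu'$. Let $z$ be the final value of $u'$, and apply (a) at each step.
\end{proof}

\noindent
The element $z$ is a variant of the Demazure product; it occurs in the study of Kostant--Kumar modules [12]. By (b), $d$ is essentially the support function of an extremal Mirkovi\'c--Vilonen polytope [15].

Write $\gamma\succeq\gamma'$ if there is no positive root $\beta$ with $(\gamma,\beta)<0<(\gamma',\beta)$. Extending the terminology of [14], call $\gamma$ and $\gamma'$ {\it strongly separated} if $\gamma\succeq\gamma'$ or $\gamma'\succeq\gamma$. A rigid raising changes neither $h$, nor the two values of $d$, nor the truth of either relation $\succeq$.

\begin{lemma}
$\gamma\succeq\gamma'$ if and only if $\gamma,\gamma'$ are weakly separated and $d(\gamma',\gamma)=0$. In this case $\gamma$ can be made dominant by rigid raisings. If also $\gamma'\succeq\gamma$, then both can be made dominant by rigid raisings.
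\end{lemma}

\begin{proof}
If $\gamma\succeq\gamma'$, then every raising which moves $\gamma$ is rigid. This gives the last two assertions, and reduces the ``only if'' part to the case $\gamma=\lambda$, which is Lemma 1(a). Conversely, if $\beta>0$ and $(\gamma,\beta)<0<(\gamma',\beta)$, then $s_\beta\gamma'<\gamma'$, so $d(\gamma,\gamma')\leq h(\gamma,s_\beta\gamma')<h(\gamma,\gamma')$.
\end{proof}

\noindent
Let $a_{ij}=s_i\cdots s_j$ be the product of the simple reflections along the path from $i$ to $j$ in the Dynkin diagram, with $a_{ii}=s_i$. Thus $x\geq a_{ij}$ if and only if a reduced word for $x$ contains this path as a subword.

\begin{lemma}
For $x\in W$, we have $h(\omega_i,x\omega_j)>0$ if and only if $x\geq a_{ij}$.
\end{lemma}

\begin{proof}
The inequality says that $\alpha_i$ occurs in $\omega_j-x\omega_j$. This holds for $x=a_{ij}$ and hence for $x\geq a_{ij}$. Conversely, apply a reduced word for $x$ to $\omega_j$ from right to left. A root $\alpha_k$ can be subtracted for the first time only at a letter $k$, and only if $k=j$ or the root at a neighbor of $k$ has been subtracted earlier. Tracing back from $i$ produces the path as a subword.
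\end{proof}

\section{The Crystal Lattice and Proofs of Theorems 1 and 2}

\noindent
We use the conventions of [10]. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The generator $K_i$ acts on vectors of weight $\eta$ by $q^{(\alpha_i,\eta)}$. On tensor products, $E_i$ and $F_i$ act by
\[ E_i\otimes K_i^{-1}+1\otimes E_i \qquad\text{and}\qquad F_i\otimes1+K_i\otimes F_i . \]
The subalgebras generated by the $E_i$ and by the $F_i$ are $U^+$ and $U^-$. The extremal vectors $v_\gamma\in V(\lambda)$ are obtained from $v_\lambda$ by maximal divided powers of the $F_i$.

The anti-involution which fixes $K_i$ and sends $E_i$ to $q_iF_iK_i^{-1}$ commutes with the coproduct. It defines a symmetric contravariant form $\langle\ ,\ \rangle$ on $V(\lambda)$ with $\langle v_\gamma,v_\gamma\rangle=1$, and the product form on a tensor product is again contravariant. For $P\in U_q(\mathfrak g)$ put $c_{x,y}(P)=\langle x,Py\rangle$. Then
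\[ \Delta_{\gamma,\delta}=c_{v_\gamma,v_\delta},\qquad c_{x,y}\,c_{x',y'}=c_{x\otimes x',\,y\otimes y'}. \]
A linear relation among the $c_{x,y}$ remains true when one element of $U_q(\mathfrak g)$ is applied to all the column vectors $y$. The transposition $c_{x,y}\mapsto c_{y,x}$ is an algebra automorphism, so whatever we prove for columns also holds for rows.

In this section $X=\Delta_{\gamma,\delta}$ and $Y=\Delta_{\gamma',\delta'}$, where $\gamma,\delta\in W\lambda$ and $\gamma',\delta'\in W\mu$. We begin with the familiar device of applying maximal divided powers to a product; compare [1, Section 10].

\begin{lemma}
We have $XY\neq0$. Suppose $XY=\kappa YX$ with $\kappa\in\mathbb{Q}(q)$. Let $X^+,Y^+$ be obtained by raising the columns at $i$, and put $e=h(\delta,\delta')-h(\delta^+,\delta'^+)$. Then
\[ X^+Y^+=\begin{cases}\kappa q^{e}\,Y^+X^+&\text{if }(\delta,\alpha_i)\leq0,\\
\kappa q^{-e}\,Y^+X^+&\text{if }(\delta',\alpha_i)\leq0.\end{cases} \]
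For a rigid raising, the relations before and after are equivalent.
\end{lemma}

\begin{proof}
Write $\delta^+=\delta+a\alpha_i$ and $\delta'^+=\delta'+b\alpha_i$. On a tensor product $E_i^{(n)}$ acts by $\sum_k q_i^{k(n-k)}E_i^{(k)}\otimes K_i^{-k}E_i^{(n-k)}$. Therefore
\[ E_i^{(a+b)}(v_\delta\otimes v_{\delta'})=q_i^{ab}\,q^{-a(\alpha_i,\delta'^+)}\;v_{\delta^+}\otimes v_{\delta'^+}. \]
For a rigid raising the scalar is $1$ for both orders of the factors, $e=0$, and $F_i^{(a+b)}$ reverses the step. If $(\delta,\alpha_i)\leq0<(\delta',\alpha_i)$, the scalar is $q^{-e}$, and for the opposite order it is $1$. The remaining case is symmetric. Finally, repeated raising of rows and columns turns $XY$ into a nonzero multiple of $\Delta_{\lambda+\mu,\lambda+\mu}$, so $XY\neq0$.
\end{proof}

\begin{Prop}
Suppose $XY=\kappa YX$. Then the rows are weakly separated, the columns are weakly separated, and $\kappa=q^c$ with $c$ as in Theorem 2. Moreover, for each set $J$ of nodes, the orthogonal projections of $\delta,\delta'$ to the span of the subsystem $\Phi_J$ are weakly separated for $\Phi_J$.
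\end{Prop}

\begin{proof}
Abbreviate $h=h(\delta,\delta')$, $d=d(\delta,\delta')$ and $d'=d(\delta',\delta)$. Raise the columns at nodes which move $\delta$ until they become $(\lambda,\eta)$. By Lemma 1(a) we have $h(\lambda,\eta)=d$, so $\kappa$ is multiplied by $q^{h-d}$. Raising $\eta$ to $\mu$ then multiplies it by $q^{-d}$, for a total of $q^{h-2d}$.

If we make $\delta'$ dominant first instead, the total factor is $q^{2d'-h}$. Both routes end at the same two minors, whose product is nonzero. Hence $d+d'=h$, and the factor is $q^{d'-d}$.

Now do the same with the rows. We arrive at $\Delta_{\lambda,\lambda}$ and $\Delta_{\mu,\mu}$, which commute, and this gives the value of $\kappa$.

For the last assertion, follow the two routes using only nodes in $J$. Such raisings commute with the projection, and the numbers $e$ are unchanged by it.
\end{proof}

\noindent
This proves Theorem 2. For sufficiency we bound the powers of $q$ in a product from below and from above. Comparing these two extremes is also the idea behind the invariant $\mathfrak d$ of [8].

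Let $\mathbb A\subset\mathbb{Q}(q)$ be the ring of functions regular at $q=0$, and let $L(\lambda)\subset V(\lambda)$ be the crystal lattice. Let $\iota:V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ be the module map sending $v_{\lambda+\mu}$ to $v_\lambda\otimes v_\mu$, and let $\pi$ be its adjoint, which is also a module map. Define $\iota'$ and $\pi'$ likewise for $V(\mu)\otimes V(\lambda)$. We use these results of [10]:
\begin{itemize}
\item The lattices $L(\lambda)$ and $L(\lambda)\otimes L(\mu)$ are stable under the Kashiwara operators $\tilde e_i,\tilde f_i$. The maps $\iota$ and $\pi$ preserve them, and $\langle L(\lambda),L(\lambda)\rangle\subset\mathbb A$.
\item By the tensor product rule, $\tilde e_i(b_1\otimes b_2)=0$ implies $\tilde e_ib_1=0$.
\item The global basis of $V(\lambda)$ lies in $L(\lambda)$ and in the divided power form over $\mathbb{Q}[q^{\pm1}]$, and is fixed by the bar involution.
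\end{itemize}

\begin{lemma}
If $y\in L(\mu)\cap U^-v_{\delta'}$, then $\pi(v_\delta\otimes y)\in q^{d(\delta,\delta')}L(\lambda+\mu)$.
\end{lemma}

\begin{proof}
We use induction on the height of $\lambda-\delta$, for all $\delta'$ at once.

Let $\delta=\lambda$. We may assume that $y$ has a weight $\eta$. For a monomial $P$ in the $F_i$ of weight $\eta-\mu$, the coproduct gives
\[ \langle\iota Pv_{\lambda+\mu},\,v_\lambda\otimes y\rangle
=q^{(\lambda,\mu-\eta)}\langle Pv_\mu,y\rangle
=q^{(\lambda,\mu-\eta)}\langle\iota'Pv_{\lambda+\mu},\,y\otimes v_\lambda\rangle. \]
So $\pi(v_\lambda\otimes y)=q^{(\lambda,\mu-\eta)}\pi'(y\otimes v_\lambda)$, and $\pi'(y\otimes v_\lambda)\in L(\lambda+\mu)$. Since $\delta'-\eta$ is a sum of positive roots, $(\lambda,\mu-\eta)\geq(\lambda,\mu-\delta')=d(\lambda,\delta')$.

Now let $(\delta,\alpha_i)<0$. Let $M$ be the module generated by $v_{\delta^+}$ over the $i$th copy of $U_q(\mathfrak{sl}_2)$; it contains $v_\delta$. Let $N=U^-v_{\delta'^+}$; it contains $y$. Since $E_iv_{\delta'^+}=0$, the space $N$ is also a module over this copy.

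The lattices $M_0=M\cap L(\lambda)$ and $N_0=N\cap L(\mu)$ are stable under $\tilde e_i$ and $\tilde f_i$, so they have bases consisting of $i$-strings. By the tensor product rule and Nakayama's lemma, $M_0\otimes N_0$ is spanned over $\mathbb A$ by the vectors
\[ \tilde f_i^{\,k}(v_{\delta^+}\otimes y'),\qquad k\geq0,\quad y'\in N_0. \]
The map $\pi$ commutes with $\tilde f_i$. By induction it sends these vectors into $q^{d(\delta^+,\delta'^+)}L(\lambda+\mu)$. Since $v_\delta\otimes y\in M_0\otimes N_0$, Lemma 1(a) completes the proof.
\end{proof}

\begin{Prop}
We always have $d(\delta,\delta')+d(\delta',\delta)\leq h(\delta,\delta')$. If equality holds, the flag minors $\Delta_{\lambda,\delta}$ and $\Delta_{\mu,\delta'}$ quasi-commute.
\end{Prop}

\begin{proof}
Keep the abbreviations $h,d,d'$. For $g$ in the global basis of $V(\lambda+\mu)$ put
\[ a_g=\langle g,\pi(v_\delta\otimes v_{\delta'})\rangle,\qquad a'_g=\langle g,\pi'(v_{\delta'}\otimes v_\delta)\rangle. \]
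These are the coefficients of $v_\delta\otimes v_{\delta'}$ in $\iota g$ and of $v_{\delta'}\otimes v_\delta$ in $\iota'g$, so they are Laurent polynomials. By Lemma 5, $a_g\in q^d\mathbb{Q}[q]$ and $a'_g\in q^{d'}\mathbb{Q}[q]$.

Consider the bar-semilinear map defined on weight vectors by
\[ x\otimes y\longmapsto q^{(\lambda,\mu)-(\operatorname{wt}x,\operatorname{wt}y)}\ \bar y\otimes\bar x. \]
By the coproduct formula it commutes with every $F_i$, and it sends $v_\lambda\otimes v_\mu$ to $v_\mu\otimes v_\lambda$. It therefore sends $\iota g$ to $\iota'g$, which gives $a'_g(q)=q^ha_g(q^{-1})$.

Thus every exponent occurring in $a_g$ lies in the interval $[d,\,h-d']$. Now
\[ \Delta_{\lambda,\delta}\,\Delta_{\mu,\delta'}=c_{v_{\lambda+\mu},\ \pi(v_\delta\otimes v_{\delta'})} \]
is nonzero, so some $a_g\neq0$ and $d\leq h-d'$. If $d=h-d'$, then each $a_g$ is a rational multiple of $q^d$, and $a_g=q^{d-d'}a'_g$. Hence $\pi(v_\delta\otimes v_{\delta'})=q^{d-d'}\pi'(v_{\delta'}\otimes v_\delta)$, which is the required relation.
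\end{proof}

\begin{Cor}
Two flag minors quasi-commute if and only if their columns are weakly separated. Weak separation is preserved by raising and by projection to $\Phi_J$. The weights $u\lambda$ and $u'\mu$ are weakly separated if and only if $u\omega_i$ and $u'\omega_j$ are weakly separated whenever $\lambda_i\mu_j>0$.
\end{Cor}

\begin{proof}
The first two statements follow from Lemma 4 and Propositions 1 and 2. For the last, $h-d-d'$ is nonnegative and is bilinear in $\lambda,\mu$.
\end{proof}

\noindent
{\bf Proof of Theorem 1:}

\smallskip\noindent
{\it Necessity.} Let $X=\Delta_{u\lambda,w\lambda}$ and $Y=\Delta_{u'\mu,w'\mu}$ quasi-commute, and let $\lambda_i\mu_j>0$. We show that the corresponding fundamental factors satisfy (i) and (ii). Condition (i) follows from Proposition 1 and Corollary 1.

Suppose (ii) fails. Exchanging $X$ and $Y$ if necessary, both $d(u\omega_i,u'\omega_j)$ and $d(w\omega_i,w'\omega_j)$ are positive. By Lemmas 1(c) and 3, both $z=z(u,u')$ and $z'=z(w,w')$ are $\geq a_{ij}$. By Lemma 4, $\Delta_{\lambda,\lambda}$ quasi-commutes with $\Delta_{z\mu,z'\mu}$.

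Put $\eta=a_{ij}\mu$. Demazure modules increase along the Bruhat order of $W$ [11], so $v_\eta$ lies in both $U^+v_{z\mu}$ and $U^+v_{z'\mu}$. For $P\in U^+$ of weight $\nu$ we have
\[ P(v_\lambda\otimes y)=v_\lambda\otimes Py,\qquad P(y\otimes v_\lambda)=q^{-(\nu,\lambda)}Py\otimes v_\lambda. \]
Applying suitable such elements to the rows and columns, we find that $\Delta_{\lambda,\lambda}$ quasi-commutes with $\Delta_{\eta,\eta}$. By Theorem 2 and Lemma 3 the exponent is $2h(\lambda,\eta)>0$. But both products of these two minors take the value $1$ at $1\in U_q(\mathfrak g)$, so the exponent is $0$. This is a contradiction.

\smallskip\noindent
{\it Sufficiency.} It is enough to treat fundamental $X,Y$ satisfying (i) and (ii). By Proposition 1 we need only show that $XY$ and $YX$ are proportional. By Lemma 2, up to transposition and exchange of $X$ and $Y$, there are two cases.

Case 1: $\gamma\succeq\gamma'$ and $\gamma'\succeq\gamma$. By Lemmas 2 and 4 we may assume that both rows are dominant, and Proposition 2 applies.

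Case 2: $\gamma'\succeq\gamma$ and $\delta\succeq\delta'$. This is the situation of [1, Theorem 10.2]; we recall the argument. By Lemmas 2 and 4 we may assume $\gamma'=\mu$ and $\delta=\lambda$. There is a module isomorphism $R:V(\lambda)\otimes V(\mu)\to V(\mu)\otimes V(\lambda)$ which sends a product $x\otimes y$ of weight vectors to a nonzero multiple of $y\otimes x$, plus terms in which the weight of $y$ is lowered and that of $x$ is raised [7, Chapter 7]. Hence $R(v_\lambda\otimes v_{\delta'})$ is proportional to $v_{\delta'}\otimes v_\lambda$. Likewise the functional $\langle v_\mu\otimes v_\gamma,R(\cdot)\rangle$ is proportional to $\langle v_\gamma\otimes v_\mu,\cdot\,\rangle$. Thus $YX$ is proportional to $XY$. $\Box$

\section{Flag Families and Strong Separation}

\noindent
A {\it chamber weight} is an element of some $W\omega_i$. By Corollary 1, a flag family is the same as a set of pairwise weakly separated chamber weights.

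\begin{lemma}
If there are maximal flag families of sizes $f$ and $f'$, then there is a maximal family of size $f+f'-r$.
\end{lemma}

\begin{proof}
Take the union of the first flag family and the transpose of the second. It is a family by Theorem 1, and the two parts share exactly the $r$ minors $\Delta_{\omega_i,\omega_i}$. If $\gamma,\delta\in W\omega_i$ and $\Delta_{\gamma,\delta}$ quasi-commutes with $\Delta_{\omega_i,\omega_i}$, then (ii) forces $\gamma=\omega_i$ or $\delta=\omega_i$. So the union is maximal.
\end{proof}

\noindent
Since $\dim G=2\ell(w_0)+r$, it suffices to prove the positive part of Theorem 3 for families and the negative part for flag families.

We recall type $A$. For subsets $A,B\subset[1\dots n]$ of equal size put
\[ S(A,B)=\bigl([1\dots n]-w_0(A)\bigr)\sqcup(B+n). \]
By [18, Theorem 1], $\Delta_{A,B}$ and $\Delta_{A',B'}$ quasi-commute if and only if $S(A,B)$ and $S(A',B')$ are weakly separated sets. For sets of equal size this means that a chord of the circle separates their two set differences. By [16], every maximal weakly separated collection of $n$-subsets of $[1\dots2n]$ has $n^2+1$ members. Removing $[1\dots n]$ and $[n+1\dots2n]$ leaves $\dim SL_n$ of them.

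For the other types we need to know how weak separation can fail to be strong.

\begin{lemma}
In an irreducible root system of rank two, weakly separated chamber weights are strongly separated.
\end{lemma}

\begin{proof}
The stabilizer of a fundamental weight has order two, so we can write the weights as $u\omega_i$ and $u'\omega_j$ with $\ell(u)\neq\ell(u')$. In a dihedral group such elements are comparable, say $u\geq u'$. Then $d(u\omega_i,u'\omega_j)\leq h(u'\omega_i,u'\omega_j)=0$, and Lemma 2 applies.
\end{proof}

\begin{lemma}
A pair of weights which is weakly but not strongly separated can be raised to such a pair $(\gamma,\gamma')$ for which there are distinct non-adjacent nodes $i,j$ with the following properties.
\begin{enumerate}
\item[(a)] $\alpha_i$ is the only simple root negative on $\gamma$, and $\alpha_j$ is the only one negative on $\gamma'$. Also $(\gamma,\alpha_j)>0$ and $(\gamma',\alpha_i)>0$.
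\item[(b)] $s_i\gamma\succeq\gamma'$ and $s_j\gamma'\succeq\gamma$.
\item[(c)] If $\gamma$ is a chamber weight, then $i$ has a neighbor $k$ with $(s_i\gamma,\alpha_k)<0$ and $(\gamma',\alpha_k)=0$. The same holds with $(\gamma,i)$ and $(\gamma',j)$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Raise for as long as the pair can be changed without becoming strongly separated. Then no rigid raising changes it. Neither weight is dominant, so there are nodes with $(\gamma,\alpha_i)<0<(\gamma',\alpha_i)$ and $(\gamma',\alpha_j)<0<(\gamma,\alpha_j)$.

The pair $(s_i\gamma,\gamma')$ is strongly separated, and $d(s_i\gamma,\gamma')=d(\gamma,\gamma')>0$ by Lemmas 1 and 2. Hence $s_i\gamma\succeq\gamma'$, and (b) follows by symmetry. If $k\neq i$ and $(\gamma,\alpha_k)<0$, then $(\gamma',\alpha_k)>0$, and the root $s_i\alpha_k$ contradicts (b). This gives (a).

Suppose $i$ and $j$ are adjacent, and project to $\Phi_{\{i,j\}}$. The cone on which $\alpha_i<0<\alpha_j$ contains at least two chambers. So when the projection of $\gamma$ is expanded in the chamber weights of a chamber containing it, one of those that occur lies in this open cone. Similarly, one of the chamber weights occurring in $\gamma'$ lies in the opposite cone. These two are weakly separated by Corollary 1, but not strongly separated. This contradicts Lemma 7.

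Finally let $\gamma$ be a chamber weight. If $s_i\gamma$ were dominant, then $\gamma=s_i\omega_i$, which is orthogonal to $\alpha_j$. So $(s_i\gamma,\alpha_k)<0$ for some $k$. By (a), $k$ is a neighbor of $i$, so $k\neq j$ and $(\gamma',\alpha_k)\geq0$. By (b), equality holds.
\end{proof}

\section{The case of $D_n$ and $E_n$}

\begin{Prop}
In type $D_4$ there are maximal flag families of different sizes.
\end{Prop}

\begin{proof}
The weights $w\omega_i$, where $w$ runs over the prefixes of a reduced word for $w_0$, are pairwise strongly separated. They form a flag family of size $16$. We show that $\{\e_4,-\e_4\}$ is a flag family which lies in none of size $16$.

The Bruhat order on $W\omega_1$ is
\[ \e_1>\e_2>\e_3>\pm\e_4>-\e_3>-\e_2>-\e_1, \]
with $\e_4$ and $-\e_4$ incomparable. For a weight $\gamma=(\gamma_1,\dots,\gamma_4)$ put
\[ M=\max_i|\gamma_i|,\qquad a=\max(\gamma_1,\gamma_2,\gamma_3),\qquad b=-\min(\gamma_1,\gamma_2,\gamma_3). \]
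By Lemma 1(b), $\gamma$ is weakly separated from $\pm\e_4$ exactly when
\[ \max(a,\pm\gamma_4)+\max(b,\pm\gamma_4)=M\pm\gamma_4. \]
In particular $\e_4$ and $-\e_4$ are weakly separated.

Suppose a chamber weight $\gamma$ is weakly separated from both, and use the sign for which $\pm\gamma_4\leq0$. If $\gamma$ is a spin weight, the equation reads $a+b=0$, so $\gamma_1=\gamma_2=\gamma_3$. This leaves $4$ weights. If $\gamma$ is a root, the equation forces $\gamma=\pm(\e_k+\e_l)$ with $k<l\leq3$. This leaves $6$ weights. Together with the $8$ weights $\pm\e_k$, there are at most $18$ candidates.

Among them are the three disjoint pairs
\[ \{\e_3,-\e_3\},\qquad\{\e_2,\ \e_1+\e_3\},\qquad\{-\e_2,\ -\e_1-\e_3\}. \]
For the first, $h=2$ and the two values of $d$ are $1$ and $0$. For the others, $h=1$ and both values of $d$ are $0$. None of the pairs is weakly separated, so a flag family containing $\pm\e_4$ has at most $15$ members.
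\end{proof}

\begin{Cor}
If the Dynkin diagram has a branch node, then there are maximal flag families of different sizes.
\end{Cor}

\begin{proof}
Let $J$ be a subdiagram of type $D_4$, let $w_J$ be the longest element of $W_J$, and let $\rho=\sum\omega_i$. Consider the following two sets of chamber weights:
\[ \mathcal X=\{\gamma\mid\gamma\succeq w_J\rho\}=\bigcup_iW_J\omega_i,\qquad \mathcal X'=\{\gamma\mid w_J\rho\succeq\gamma\}. \]
Since $w_J\rho$ is regular, $\gamma\succeq\gamma'$ for all $\gamma\in\mathcal X$ and $\gamma'\in\mathcal X'$. The intersection $\mathcal X\cap\mathcal X'$ consists of the $r$ weights $w_J\omega_i$.

A chamber weight which is weakly separated from all the $w_J\omega_i$ is weakly separated from $w_J\rho$, by Corollary 1. Raising preserves regularity, so Lemma 8(c) shows that it is strongly separated from $w_J\rho$. It therefore lies in $\mathcal X\cup\mathcal X'$.

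Consequently, if $\mathcal F$ is maximal in $\mathcal X$ and $\mathcal F'$ is maximal in $\mathcal X'$, then $\mathcal F\cup\mathcal F'$ is a maximal flag family of size $|\mathcal F|+|\mathcal F'|-r$. Every such $\mathcal F$ contains the $\omega_i$ with $i\notin J$. The rest of $\mathcal X$ projects bijectively onto the chamber weights of $D_4$. The projection preserves $h$, and by Lemma 1(a) it preserves $d$. By Proposition 3, $|\mathcal F|$ takes at least two values.
\end{proof}

\section{The case of $F_4$ and $G_2$}

\begin{lemma}
In types $F_4$ and $G_2$, weakly separated chamber weights are strongly separated.
\end{lemma}

\begin{proof}
For $G_2$ this is Lemma 7. Number the nodes of $F_4$ in order, with $\alpha_1,\alpha_2$ long. Take a counterexample $(\gamma,\gamma')$ as in Lemma 8, with $i<j$. We use parts (a), (b), (c) of that lemma.

Case $(i,j)=(1,3)$. By (c), $(\gamma',\alpha_2)=0$. Then $(s_3\gamma',\alpha_2)<0$, so $(\gamma,\alpha_2)=0$ by (a) and (b). The root $\beta=\alpha_2+\alpha_3$ is fixed by $s_3$, so $(s_3\gamma',\beta)<0<(\gamma,\beta)$. This contradicts (b).

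Case $(i,j)=(2,4)$. In the same way, both weights are orthogonal to $\alpha_3$. The root $\beta=\alpha_2+2\alpha_3$ is fixed by $s_2$, so $(s_2\gamma,\beta)<0<(\gamma',\beta)$. This contradicts (b).

Case $(i,j)=(1,4)$. By (c) we have $(s_1\gamma,\alpha_2)<0=(\gamma',\alpha_2)$ and $(s_4\gamma',\alpha_3)<0=(\gamma,\alpha_3)$. So $\alpha_2+\alpha_3$ is negative on $s_1\gamma$ and on $s_4\gamma'$. By (a) and (b), both $\gamma$ and $\gamma'$ are orthogonal to $\alpha_2$ and $\alpha_3$. The root $\beta=\alpha_1+2\alpha_2+2\alpha_3$ is fixed by $s_1$, so $(s_1\gamma,\beta)<0<(\gamma',\beta)$. This contradicts (b).
\end{proof}

\noindent
In these types $w_0=-1$. Attach to $\Delta_{\gamma,\delta}$ the weight $(\gamma,-\delta)$ of the root system $\Phi\sqcup\Phi$. By Theorem 1 and Lemmas 2 and 9, two fundamental minors quasi-commute exactly when the attached weights are strongly separated. Call an element of $W\omega_l\times W\omega_l$ a {\it double weight} of {\it level} $l$.

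\begin{Prop}
Let $\Phi$ be of type $F_4$ or $G_2$. Let $\mathcal F$ be a set of pairwise strongly separated chamber weights (respectively, double weights). Then there is a reduced word in $W$ (respectively, $W\times W$) such that every member of $\mathcal F$ is the image of a dominant weight under a prefix of the word.
\end{Prop}

\begin{proof}
Write $\gamma\succ\gamma'$ if $\gamma\succeq\gamma'$ but not $\gamma'\succeq\gamma$. A {\it circuit} consists of members $\gamma_k$ and positive roots $\beta_k$, indexed modulo some $m$, with
\[ (\gamma_k,\beta_k)>0>(\gamma_k,\beta_{k+1}). \]
In a circuit $\gamma_{k+1}\succ\gamma_k$ for all $k$, so $m\geq3$.

\smallskip\noindent
{\it Step 1. It suffices to rule out circuits whose roots are distinct and simple.}
We use induction on the sum of the heights of $\lambda-\gamma$ over members $\gamma\in W\lambda$. We prove in addition that each inversion of the word is negative on some member. Here an inversion of $w$ is a root $\beta>0$ with $w^{-1}\beta<0$.

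Discard the dominant members. If none remain, take the empty word. Otherwise, since there is no circuit of simple roots, some $\alpha_i$ is negative on one member and positive on none. Then $s_i\mathcal F$ satisfies the hypothesis, and induction provides a word for it. The root $\alpha_i$ is nonnegative on $s_i\mathcal F$, so it is not an inversion of that word. Prefixing the letter $i$ gives the required reduced word.

\smallskip\noindent
{\it Step 2. Chamber weights.}
In a circuit, $\gamma_{k+1}\succeq\gamma_k\succeq\gamma_{k-1}$ implies $(\gamma_{k+1},\beta_k)\geq0\geq(\gamma_{k-1},\beta_{k+1})$. So if $\beta_k+\beta_{k+1}$ is a root, we get a shorter circuit by deleting $\gamma_k$ and replacing these two roots by their sum.

The diagram is a path with at most four nodes. Any three nodes include two adjacent ones, so a circuit of three distinct simple roots shortens to length two. In a circuit of four, some two consecutive nodes are adjacent. After merging them we have three roots whose supports divide the path into intervals, and we can merge again. Either way we contradict $m\geq3$.

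\smallskip\noindent
{\it Step 3. Double weights.}
By Steps 1 and 2 there is a reduced word $(i_1,i_2,\dots)$, with prefixes $x_p$, such that each first coordinate has the form $x_p\omega_l$. Fix one such $p$ for each of them. If $p\leq p'$ then $x_p\omega_l\succeq x_{p'}\omega_{l'}$. By Lemmas 2 and 3, $x_p\omega_l\succ x_{p'}\omega_{l'}$ if and only if $p<p'$ and the word $(i_{p+1},\dots,i_{p'})$ contains the path from $l$ to $l'$ as a subword.

Suppose that $\gamma_1\succ\gamma_2$ and $\gamma_3\succ\gamma_4$, and that the two corresponding paths share a node. Splice the two subwords at that node, beginning with the one which reaches it first. We obtain a walk in the diagram, and a walk contains the path between its ends. Hence
\begin{equation} \gamma_1\succ\gamma_4\quad\text{or}\quad\gamma_3\succ\gamma_2. \end{equation}
The same holds for second coordinates.

If $\mathcal F$ has a circuit, take a shortest cycle $\xi_1\succ\xi_2\succ\dots\succ\xi_s\succ\xi_1$ in $\mathcal F$. Then $s\geq3$. Color each step by a coordinate in which it is strict, and attach to it the path between the two levels. By (1) and minimality, steps of the same color have disjoint paths.

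The two steps at $\xi_k$ both contain the level of $\xi_k$. So they have different colors, and no other step passes through this level. The remaining steps connect the levels of all the other $\xi_j$, which therefore lie strictly on one side of the level of $\xi_k$. This can hold for at most two values of $k$, a contradiction.
\end{proof}

\begin{Cor}[Purity]
In types $F_4$ and $G_2$, every maximal family has size $\dim G$.
\end{Cor}

\begin{proof}
Extend the word of Proposition 4 to a reduced word for $(w_0,w_0)$. As in [6], consider the double weights $(x\omega_l,y\omega_l)$, where $(x,y)$ runs over its prefixes. They are pairwise strongly separated. Each letter produces exactly one new one, so there are $r+2\ell(w_0)$ of them. A maximal family is contained in such a set, and hence equals it.
\end{proof}

\section{The case of $B_n$ and $C_n$}

\noindent
The conditions of Theorem 1 are unchanged when the fundamental weights are rescaled. They are therefore the same for $B_n$ and $C_n$, and we treat $C_n$.

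For $A\subset[1\dots2n]$ put $A^\perp=[1\dots2n]-w_0(A)$, and call $A$ {\it isotropic} if $A\subset A^\perp$. Unfold a weight $\gamma\in\mathbb Z^n$ to the weight $\hat\gamma=(\gamma_1,\dots,\gamma_n,-\gamma_n,\dots,-\gamma_1)$ of $SL_{2n}$. A chamber weight $\gamma\in W\omega_k$ corresponds to the isotropic $k$-set $A$ of positions at which $\hat\gamma$ equals $1$. Then $\hat\gamma$ is the sum of the chamber weights of $SL_{2n}$ indexed by $A$ and $A^\perp$. So the fundamental minors of $Sp_{2n}$ are indexed by pairs $(A,B)$ of nonempty isotropic sets of equal size.

\begin{lemma}
The minors of $Sp_{2n}$ indexed by $(A,B)$ and $(A',B')$ quasi-commute if and only if, in $\Oq(SL_{2n})$, each of $\Delta_{A,B}$, $\Delta_{A^\perp,B^\perp}$ quasi-commutes with each of $\Delta_{A',B'}$, $\Delta_{A'^\perp,B'^\perp}$.
\end{lemma}

\begin{proof}
Raising at $i$ unfolds to raising at $i$ and $2n-i$. So unfolding doubles $h$ and $d$, and it carries the element $z$ of Lemma 1(c) to its image $\hat z\in S_{2n}$. By Corollary 1, condition (i) for $Sp_{2n}$ is equivalent to condition (i) for all four pairs.

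If $d(\gamma,\gamma')=0$, then the four corresponding values of $d$ vanish by bilinearity. If $d(\gamma,\gamma')>0$, then $z\geq a_{kl}$, where $k=|A|$ and $l=|A'|$. Then $\hat z\geq a_{kl}$ in $S_{2n}$ as well, so $d(A,A')>0$. The same holds for columns, and so the conditions (ii) are also equivalent.
\end{proof}

\noindent
We now pass to the $2n$-subsets $S(A,B)=A^\perp\sqcup(B+2n)$ of $[1\dots4n]$. Divide the vertices of the $4n$-gon into the parallel pairs
\[ P_t=\{\,n+t,\ n+1-t\,\}\pmod{4n},\qquad 1\leq t\leq2n. \]
Following [9], a pair is {\it full} in $S$ if it lies in $S$, and {\it empty} if it is disjoint from $S$. A $2n$-set has equally many of each, and is {\it pair-free} if it has none. Let $S^\perp$ be obtained from $S$ by exchanging full and empty pairs, so that $S(A,B)^\perp=S(A^\perp,B^\perp)$. A collection is {\it symmetric} if it is closed under $\perp$.

Suppose $S$ is weakly separated from $S^\perp$ and is not pair-free. Then either all its full pairs precede all its empty pairs, or the reverse. We call $S$ {\it upper} in the first case and {\it lower} in the second.

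Call $S$ {\it good} if it has no full $P_t$ with $t>n$ and no empty $P_t$ with $t\leq n$. A good set is upper or pair-free. The good sets are the $S(A,B)$ with $A,B$ isotropic, including the cyclic interval $S(\emptyset,\emptyset)=[1\dots2n]$. By Lemma 10, families for $Sp_{2n}$ correspond to collections $\mathcal F$ of good sets, containing $[1\dots2n]$, such that $\mathcal F\cup\mathcal F^\perp$ is weakly separated.

We use the following known results. Here $Sxy$ denotes $S\cup\{x,y\}$.

\begin{enumerate}
\item[(F1)] ([18, Theorem 3], [16]) Let $x,y,z,w\notin S$ be cyclically ordered. If a maximal weakly separated collection contains $Sxz$ and the four {\it supports} $Sxy$, $Syz$, $Szw$, $Swx$, then replacing $Sxz$ by $Syw$ gives another maximal collection. This is a $(2,4)$-{\it move}.
\item[(F2)] ([16]) Place each member $S$ of a maximal collection at the point $\sum_{i\in S}p_i$, where the $p_i$ are the vertices of a regular polygon. These points are the vertices of a tiling by convex black and white tiles. A tile is formed by all members containing a given set one element smaller, or by all members contained in a given set one element larger, provided there are at least three. The dual graph is a reduced plabic graph, and the label of a face contains $a$ exactly when the face is to the left of the trip ending at $a$.
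\item[(F3)] ([17, Section 13]) Two trips in a reduced bipartite plabic graph traverse their common edges in opposite directions and in opposite orders. Reduced graphs with the same decorated trip permutation are related by local moves. Each local move either preserves all labels or performs a $(2,4)$-move on the label of one interior face.
\item[(F4)] ([9]) Every symmetric weakly separated collection of $2n$-subsets of $[1\dots4n]$ lies in a symmetric one which is maximal among all weakly separated collections. Exactly $2n+1$ of its $4n^2+1$ members are pair-free. The map $\perp$ acts on its tiling as a color-reversing reflection. The pair-free members lie on the axis, the upper members on one side and the lower members on the other.
\end{enumerate}

\noindent
In (F4), a tile crossing the axis would coincide with its mirror image, which has the other color. So {\it no tile has both an upper and a lower vertex}.

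The collection given by (F4) may have upper members which are not good. The next lemma will remove them.

\begin{lemma}
Let $\mathcal C$ be a maximal weakly separated collection, and let $Y\in\mathcal C$ contain two elements $a,b$. Let $\mathcal K$ be the set of members which can be reached from $Y$ by steps within tiles, passing only through members containing both $a$ and $b$. Suppose that $\mathcal K$ contains no cyclic interval. Then there is a nonempty sequence of $(2,4)$-moves such that
\begin{itemize}
\item each set removed lies in $\mathcal K$ or was created earlier in the sequence, and
\item each set created contains both $a$ and $b$, except the last, which does not.
\end{itemize}
\end{lemma}

\begin{proof}
In the graph dual to the tiling, the trips ending at $a$ and $b$ are simple paths. If they pass through a vertex without sharing an edge there, split it into two vertices of the same color so as to separate them. The trips now meet only along common edges.

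They cut the disc into regions. All faces in the region containing $Y$ belong to $\mathcal K$, so none is a boundary face. By (F3), this region is bounded by the parts of the two trips between two consecutive common edges.

Let $H$ be the part of the graph lying in a thin disc around the region. It is a reduced plabic graph, and its interior faces are the faces of the region. Each of the two trips passes through $H$ once. One runs from a boundary vertex $s$ of $H$ to a boundary vertex $t$, and the other from $t$ to $s$.

It suffices to find a reduced graph $H'$, with the same trip permutation, in which no face is to the left of both trips. Indeed, we then transform $H$ into $H'$ by (F3), and stop as soon as a label is created which does not contain both $a$ and $b$.

We construct $H'$ by the bridge decomposition [13, Section 7], which we recall. Let $H$ have $M$ boundary vertices, and lift its trip permutation to a bounded affine permutation $f$, so that $f(y+M)=f(y)+M$ and $y\leq f(y)\leq y+M$. The boundary faces of a graph for $f$, labeled by its own trips, are
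\[ I_x(f)=\{\,f(y)\bmod M\ \mid\ y<x\leq f(y)\,\}. \]
Call $y$ fixed if $f(y)\equiv y$. Suppose $y<y'$ are consecutive non-fixed positions with $f(y)<f(y')$, and let $f'$ be obtained by exchanging these two values periodically. Adding a bridge to a reduced graph for $f'$ gives a reduced graph for $f$. The old faces keep their labels, and the one new face is a boundary face. Such an exchange is available unless all positions are fixed, and every sequence of exchanges terminates.

So we need a sequence of exchanges along which no $I_x$ contains both $s$ and $t$. We may assume $s<t<s+M$. At the start the following holds, with $y=s$:
\begin{equation} f(t)=s+M\quad\text{and}\quad f(y)=t\ \text{ for some } s\leq y<t. \end{equation}
Under (2), $t\in I_x$ only for $x\in(y,t]$, and $s\in I_x$ only for $x\in(t,s+M]$, modulo $M$. These ranges are disjoint.

Let $y=y_0<\dots<y_m=t$ be the non-fixed positions from $y$ to $t$. If $m>1$, then $f(y_{m-1})$ is a non-fixed position beyond $y_{m-1}$ and different from $t$. So $f(y_{m-1})>t=f(y_0)$, and an exchange is available among $y_0,\dots,y_{m-1}$. It preserves (2). Eventually $m=1$, and then exchanging at $y_0,y_1$ gives $f(t)=t$. From that point on $t$ occurs in no label, and we finish the decomposition arbitrarily.
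\end{proof}

\begin{Prop}
Let $\mathcal C$ be a symmetric maximal collection as in {\rm (F4)}. There is another one which contains all good members of $\mathcal C$, and in which every upper member is good.
\end{Prop}

\begin{proof}
Suppose $P_t=\{a,b\}$, with $t>n$, is full in an upper member $Y$. The members of $\mathcal K$ are not pair-free and are connected to $Y$ through tiles, so they are all upper. A cyclic interval of length $2n$ which contains $P_t$ also contains $P_{t+1},\dots,P_{2n}$, and so is lower. Thus Lemma 11 applies.

Perform its moves, following each one by its mirror image under $\perp$. The original moves remove sets containing both $a$ and $b$, and their supports contain at least one of $a,b$. The mirror moves remove sets containing neither, and their supports contain at most one. So the two sequences do not interfere, and after each pair of moves the collection is symmetric and maximal.

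Consider one of the original moves, from $Sxz$ to $Syw$, and assume inductively that $Sxz$ is upper. Each support shares a tile with $Sxz$, so no support is lower. The point $Syw$ lies in the interior of the parallelogram formed by the supports. Hence $Syw$ is upper. It follows that the whole sequence lowers by one the number of upper members in which $P_t$ is full. It removes no good set.

Now let $u<t$. Then $P_u\neq\{y,w\}$, since otherwise the upper set $Sxz$ would have an empty pair before a full one. Also $P_u\neq\{x,z\}$, since otherwise the same would be true of $Syw$. So if $P_u$ is full in $Syw$, then it is already full in some support, and that support is upper. The same holds with ``empty'' in place of ``full''. Thus, for $u<t$, if $P_u$ is full in no upper member, or empty in no upper member, then this remains so.

Treating $t=n+1,\dots,2n$ in turn, we reach a collection in which no upper member has a full $P_t$ with $t>n$.

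Now apply the involution which sends $S$ to the complement of $S+2n$. It sends $P_t$ to $P_{2n+1-t}$ and exchanges full and empty pairs. So it commutes with $\perp$ and preserves weak separation, upper sets and good sets. In the image, no upper member has an empty $P_u$ with $u\leq n$. Run the procedure again. By the observation above this property persists, so all upper members become good. Applying the involution once more completes the proof.
\end{proof}

\begin{Cor}[Purity]
In types $B_n$ and $C_n$, every maximal family has size $2n^2+n=\dim G$.
\end{Cor}

\begin{proof}
Let $\mathcal F$ be the collection of good sets corresponding to a maximal family. By (F4) and Proposition 5, it lies in a symmetric maximal collection whose upper members are all good. By maximality, $\mathcal F$ consists of all the upper and pair-free members of that collection. Hence
\[ |\mathcal F|=\tfrac12\bigl((4n^2+1)+(2n+1)\bigr)=2n^2+n+1. \]
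One of these sets is $[1\dots2n]$, which does not index a minor.
\end{proof}

\noindent
Theorem 3 now follows from Lemma 6, the type $A$ case recalled in Section 4, and Corollaries 2, 3 and 4.

\begin{thebibliography}{18}

\bibitem{1} A. Berenstein and A. Zelevinsky, {\it Quantum cluster algebras}, Adv. Math. 195 (2005).

\bibitem{2} Y. Bi, {\it Determinantal modules over preprojective algebras and representations of Dynkin quivers}, arXiv:2111.11437.

\bibitem{3} P. Cao, {\it $F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{4} V. Danilov, A. Karzanov and G. Koshevoy, {\it On maximal weakly separated set-systems}, J. Algebraic Combin. 32 (2010).

\bibitem{5} V. Danilov, A. Karzanov and G. Koshevoy, {\it The purity phenomenon for symmetric separated set-systems}, arXiv:2007.02011.

\bibitem{6} S. Fomin and A. Zelevinsky, {\it Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

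\bibitem{7} J. C. Jantzen, {\it Lectures on Quantum Groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem{8} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, {\it Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{9} R. Karpman, {\it The purity conjecture in type $C$}, arXiv:1907.08275.

\bibitem{10} M. Kashiwara, {\it On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).

\bibitem{11} M. Kashiwara, {\it The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).

\bibitem{12} M. S. Kushwaha, K. N. Raghavan and S. Viswanath, {\it A study of Kostant--Kumar modules via Littelmann paths}, Adv. Math. 381 (2021).

\bibitem{13} T. Lam, {\it Totally nonnegative Grassmannian and Grassmann polytopes}, in Current Developments in Mathematics 2014, Int. Press, 2016.

\bibitem{14} B. Leclerc and A. Zelevinsky, {\it Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998).

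\bibitem{15} S. Naito and D. Sagaki, {\it Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an opposite Demazure crystal}, Adv. Math. 221 (2009).

\bibitem{16} S. Oh, A. Postnikov and D. Speyer, {\it Weak separation and plabic graphs}, Proc. London Math. Soc. 110 (2015); arXiv:1109.4434.

\bibitem{17} A. Postnikov, {\it Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{18} J. Scott, {\it Quasi-commuting families of quantum minors}, J. Algebra 290 (2005); arXiv:math/0008100.

\end{thebibliography}

\end{document}
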